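\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\Pp}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cL}{\mathcal L}
\newcommand{\cT}{\mathcal T}
\newcommand{\cE}{\mathcal E}
\newcommand{\cI}{\mathcal I}
\newcommand{\veps}{\varepsilon}
\newcommand{\I}[1]{\mathbf 1_{\{#1\}}}

\begin{document}

\title[Component sizes versus component weights]{Component sizes versus component weights in critical rank-1 random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compare the sizes and the weights of the components of critical rank-1 inhomogeneous random graphs. Under a third moment condition, Addario-Berry, Bell, Deka, Donderwinkel, Maniyar, Wang and Winter \cite{ABD} proved that sizes and weights have the same $\ell^2$ scaling limit and put any fixed number of the largest components in the same order. They conjectured both statements for all the regimes of Aldous and Limic. We prove the conjecture on rankings. We show that the $\ell^2$ conjecture holds if and only if the number of vertices satisfies an explicit bound, and that it always holds once one vertex is discounted from each component. Under the third moment condition, we obtain convergence in $\ell^p$ for the optimal range $p>3/2$, and show that the two rankings agree up to a rank of order $n^{1/7}$. For non-degenerate weights satisfying a Lindeberg condition, the rank of the first disagreement, divided by $n^{1/7}$, has an explicit Weibull limit.
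\end{abstract}

\maketitle

\section{Introduction and main results}

We study the connected components of the \emph{rank-1 inhomogeneous random graph} of Aldous \cite{Al97}. Given weights $x=(x_1,\dots,x_N)\in(0,\infty)^N$ and $q>0$, this is the graph $\cG(x,q)$ on $[N]=\{1,\dots,N\}$ whose edges $ij$ are present independently, with probabilities
\[
1-\exp(-qx_ix_j).
\]
We identify a component $C$ with its vertex set. It has a \emph{size} $|C|$ and a \emph{weight} $x(C)=\sum_{i\in C}x_i$. Let $L_1,L_2,\dots$ be the components from largest to smallest, and $H_1,H_2,\dots$ the components from heaviest to lightest. Ties are decided by the least vertex label, and both lists are padded with empty sets. We put
\[
\sigma_j=\sum_{i\in[N]}x_i^j,\qquad b=\frac{\sigma_1}{\sigma_2}.
\]
The parameters $N,x,q$ depend on an index $n$, and limits are taken as $n\to\infty$.

\subsection{Our contributions}

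The critical behaviour of the component weights was determined by Aldous \cite{Al97} and by Aldous and Limic \cite{AL98}. For weights with a finite third moment, Addario-Berry et al.\ \cite{ABD} proved that the sizes have the same limit in $\ell^2$, and that $L_i=H_i$ with high probability for each fixed $i$. We address two questions left open by that theorem.
\begin{enumerate}
\item For which critical weight sequences do these conclusions hold?
\item How close are sizes and weights, and at what rank do the two lists first differ?
\end{enumerate}

For the first question, we assume that
\begin{equation}\label{H1}
\sigma_2\to0,\qquad \sigma_3=O(\sigma_2^3),\qquad q\le \sigma_2^{-1}+O(1),
\end{equation}
and that, for some random sequence $\gamma=(\gamma_i,i\ge1)$,
\begin{equation}\label{H2}
(x(H_i),i\ge1)\to\gamma\quad\text{in distribution in }\ell^2 .
\end{equation}

\begin{thm}\label{thm:main}
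Suppose that \eqref{H1} and \eqref{H2} hold.
\begin{enumerate}
\item[(a)] Summing over all components,
\[
\sum_C\big(|C|-b\,x(C)\big)^2=N-\frac{\sigma_1^2}{\sigma_2}+O_\Pp(\sigma_1^2).
\]
\item[(b)] In distribution in $(\ell^2)^4$,
\[
\Big(\Big(\frac{(|L_i|-1)^+}{b},\frac{(|H_i|-1)^+}{b},x(L_i),x(H_i)\Big),i\ge1\Big)\to\big((\gamma_i,\gamma_i,\gamma_i,\gamma_i),i\ge1\big).
\]
\item[(c)] The convergence in distribution
\begin{equation}\label{eq:four}
\big(\big(|L_i|/b,\,|H_i|/b,\,x(L_i),\,x(H_i)\big),i\ge1\big)\to\big((\gamma_i,\gamma_i,\gamma_i,\gamma_i),i\ge1\big)
\end{equation}
holds in $(\ell^\infty)^4$, and it holds in $(\ell^2)^4$ if $N=o(b^2)$. Conversely, suppose that for some constants $a_n>0$, the sequence $(|L_i|/a_n,i\ge1)$ converges in distribution in $\ell^2$ to a limit which is not almost surely zero. Then $N=o(b^2)$.
\end{enumerate}
\end{thm}

The hypotheses cover every regime of Aldous and Limic. To describe these, fix $\lambda\in\R$, $\kappa\ge0$ and $c_1\ge c_2\ge\dots\ge0$ with $\sum_jc_j^3<\infty$, such that $\kappa>0$ or $\sum_jc_j^2=\infty$. List the weights in decreasing order, and suppose that
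\begin{equation}\label{AL}
\sigma_2\to0,\qquad \frac{x_j}{\sigma_2}\to c_j\ \ (j\ge1),\qquad \frac{\sigma_3}{\sigma_2^3}\to\kappa+\sum_jc_j^3,\qquad q=\frac1{\sigma_2}+\lambda .
\end{equation}
By \cite[Proposition 7]{AL98}, \eqref{H2} then holds, and $\gamma=\gamma(\lambda)$ lists the lengths of the excursions above the running infimum of
\begin{equation}\label{eq:W}
\sqrt\kappa B(t)+\lambda t-\frac{\kappa t^2}2+\sum_j\big(c_j\I{E_j\le t}-c_j^2t\big).
\end{equation}
Here $B$ is a standard Brownian motion, $E_j$ is exponential with rate $c_j$, and all are independent.

\begin{cor}\label{cor:AL}
Under \eqref{AL}, we have $\Pp(L_i=H_i)\to1$ for every $i\ge1$. Moreover, \eqref{eq:four} holds in $(\ell^2)^4$ if and only if $N=o(b^2)$.
\end{cor}

This settles the conjecture in \cite[Section 1.2]{ABD}. Its assertion about rankings is true as stated. Its assertion about $\ell^2$-convergence needs the condition $N=o(b^2)$. That condition holds whenever $N\sigma_2=O(\sigma_1^2)$, which includes power-law weights with finite variance, but it does not follow from \eqref{AL}. For example, take $n$ vertices of weight $n^{-2/3}$ and $n^2$ vertices of weight $n^{-3}$. Then \eqref{AL} holds with $\kappa=1$ and $c_j=0$, while $b^2\sim n^{4/3}$. By Theorem~\ref{thm:main}(c), no normalisation gives the sizes a non-zero limit in $\ell^2$. Part (b) shows that subtracting one from each size always repairs this.

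For the second question we use the setting of \cite{ABD}. Let $w=w^{(n)}\in(0,\infty)^n$ and $\lambda\in\R$, and consider $\cG(w,r)$ with $r=(1+\lambda n^{-1/3})/\sum_iw_i$. Assume that $\max_iw_i=o(n^{1/3})$ and that, for some $\mu,\mu'\in(0,\infty)$,
\begin{equation}\label{third}
\sum_iw_i=\mu n+o(n^{2/3}),\qquad \sum_iw_i^2=\mu n+o(n^{2/3}),\qquad \sum_iw_i^3=\mu'n+o(n).
\end{equation}
We call this the \emph{third moment setting}. In it, $\gamma$ denotes the ranked excursion lengths of $\sqrt{\mu'/\mu}\,B(t)+\lambda t-\mu't^2/(2\mu^2)$ above its running infimum.

\begin{thm}\label{thm:lp}
In the third moment setting,
\begin{equation}\label{eq:err}
\sum_C\big(|C|-w(C)\big)^2=(1-\mu)n+O_\Pp(n^{2/3}).
\end{equation}
Moreover, for every $p>3/2$,
\[
\big(n^{-2/3}(|L_i|,|H_i|,w(L_i),w(H_i)),i\ge1\big)\to\big((\gamma_i,\gamma_i,\gamma_i,\gamma_i),i\ge1\big)
\]
in distribution in $(\ell^p)^4$. For $1\le p\le3/2$, the sequence $(n^{-2/3}|L_i|,i\ge1)$ is not tight in $\ell^p$.
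\end{thm}

The convergence for $p=2$ is the main theorem of \cite{ABD}. Now let
\[
R_n=\inf\{i\ge1:L_i\ne H_i\}
\]
be the rank of the first disagreement, with $\inf\varnothing=\infty$. By \cite[Corollary 1.2]{ABD}, $R_n\to\infty$ in probability. The Cauchy--Schwarz inequality gives $\mu'\ge\mu$, so we may define
\[
\alpha=\sqrt{\frac{\mu^3}{2\pi\mu'}},\qquad \eta=\sqrt{1-\frac{\mu}{\mu'}},\qquad \chi=\frac{2\alpha^2\eta}{7\sqrt\pi}\Big(\frac3{2\alpha}\Big)^{7/3}.
\]

\begin{thm}\label{thm:rank}
In the third moment setting, the following hold.
\begin{enumerate}
\item[(a)] The sequence $n^{1/7}/R_n$ is tight. In particular, if $i_n=o(n^{1/7})$, then with high probability $L_i=H_i$ for all $i\le i_n$.
\item[(b)] Suppose in addition that
\begin{equation}\label{Lind}
\sum_iw_i^3\I{w_i>\veps n^{2/7}}=o(n)\quad\text{for every }\veps>0.
\end{equation}
Then $\Pp(R_n>yn^{1/7})\to\exp(-\chi y^{7/3})$ for every $y>0$.
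\end{enumerate}
\end{thm}

Since $\chi>0$ whenever $\mu'>\mu$, the exponent $1/7$ in (a) cannot be improved. Condition \eqref{Lind} holds if the cube of a uniformly chosen weight is uniformly integrable. In particular, (b) applies with $\chi>0$ to almost every sequence of independent copies of a non-constant $W>0$ with $\E W^2=\E W$ and $\E W^3<\infty$.

Our last result makes no assumption on the weights or on $q$. We couple the graphs $\cG(x,s)$, $s\ge0$, by letting the edge $ij$ appear at an independent exponential time of rate $x_ix_j$.

\begin{thm}\label{thm:univ}
For every $x\in(0,\infty)^N$, the process
\[
D(s)=\min_{m\in\R}\sum_{C\text{ component of }\cG(x,s)}\big(|C|-m\,x(C)\big)^2
\]
is a supermartingale, and $D(0)=N-\sigma_1^2/\sigma_2$. Consequently, for each $a>0$, the following holds with probability at least $1-2N/a^2$: for all $s\ge0$ and all components $A,B$ of $\cG(x,s)$ with $|A|\ge|B|+a$, we have $x(A)>x(B)$.
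\end{thm}

\subsection{Relation to prior work}

Limits for the sizes under a third moment condition were first stated by Bhamidi, van der Hofstad and van Leeuwaarden \cite{BHL10} and by Turova \cite{Tu13}. The paper \cite{ABD}, which is the closest to ours, identified a gap in those arguments and gave a proof based on two coupled explorations. A family of power-law weights was treated in \cite{BHL12}. Broutin, Duquesne and Wang \cite[Theorem 2.8]{BDW21} studied the general regime as part of their work on metric space limits. Under a sufficient condition on the number of vertices, which is the forerunner of our condition $N=o(b^2)$, they obtained the limit of the sizes in the product topology. As noted in \cite{ABD}, their argument also gives the agreement of the rankings at fixed ranks. Corollary~\ref{cor:AL} and Theorem~\ref{thm:main}(c) show that neither of these conclusions needs an extra condition. More recently, Hu and Sun \cite{HS26} proved concentration of the type profiles of components of size of order $n^{2/3}$, for bounded kernels of general rank. We know of no earlier result on the order of $R_n$.

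We now outline the proofs. Theorem~\ref{thm:main} uses no exploration. We follow the graph as $q$ increases, and treat $|C|-bx(C)$ as a mark that adds up when components merge. The constant $b$ makes the vector of marks orthogonal to the vector of weights at time zero. The only positive term in the drift of the sum of squared marks is the square of the inner product of these two vectors, and we show that this inner product stays small. Stochastic calculus for power sums of the component weights goes back to \cite{Al97,AL98}, and the coalescent with a second additive quantity appears in the work of Dhara, van der Hofstad, van Leeuwaarden and Sen \cite{DHLS17}.

The exponent $1/7$ has a short heuristic explanation. There are about $nk^{-3/2}$ components with weight of order $k$, and for each of them size and weight differ by about $\sqrt k$. An interval of length $\sqrt k$ contains about $nk^{-2}$ component weights. So about $n^2k^{-7/2}$ pairs are ordered differently by size and by weight. This is of order one when $k=n^{4/7}$, which corresponds to rank $n^{1/7}$. We make this rigorous by the method of moments, which was applied to the largest critical components in \cite{JS07,HS26}. The input is a formula for the probability that a given set is a component. That formula is a version of the area tilting of Spencer \cite{Sp97}, which Bhamidi, Sen and Wang \cite{BSW17} developed for rank-1 graphs.

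\subsection{Two constructions of the components}\label{sec:constr}

In the coupling above, the partition of $[N]$ into components of $\cG(x,s)$ is a finite Markov chain, the \emph{multiplicative coalescent}. Two blocks $A,B$ merge at rate $x(A)x(B)$. For a function $f$ of the partition, let $\Delta_{AB}f$ be its increment at that merger, and put
\[
\cL f=\sum_{\{A,B\}}x(A)x(B)\,\Delta_{AB}f,\qquad \Gamma f=\sum_{\{A,B\}}x(A)x(B)\,(\Delta_{AB}f)^2,
\]
where the sums are over unordered pairs of distinct blocks. Along the chain, $f-\int\cL f\,ds$ is a martingale with predictable quadratic variation $\int\Gamma f\,ds$. Also, $\cL(f^2)=2f\cL f+\Gamma f$.

The second construction describes $\cG(w,r)$ at a fixed $r$. Let $J_i$, $i\in[n]$, be independent exponential variables with rates $rw_i$. Customer $i$ arrives at a single server at time $J_i$, and needs $w_i$ units of service. The partition of the customers into busy periods has the same law as the partition of $\cG(w,r)$ into components. This is contained in \cite[Theorem 2.1]{BDW22} when $r=1/\sum_iw_i$, and the general case follows on multiplying $w$ by a constant; see also \cite{Li19}. For $V\subseteq[n]$, we write
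\[
\cJ_V(t)=\{i\in V:J_i\le t\}.
\]

\subsection{Connection between the two settings}\label{sec:conn}

In the third moment setting, put $x=n^{-2/3}w$ and $q=n^{4/3}r$, so that $\cG(x,q)=\cG(w,r)$. By \eqref{third},
\[
\sigma_1\sim\mu n^{1/3},\quad \sigma_2\sim\mu n^{-1/3},\quad \sigma_3\sim\frac{\mu'}n,\quad q-\frac1{\sigma_2}\to\frac\lambda\mu,\quad b=n^{2/3}\big(1+o(n^{-1/3})\big).
\]
Thus \eqref{H1} holds and $N=o(b^2)$. Aldous \cite[Proposition 4]{Al97} proved \eqref{H2} whenever $\sigma_3/\sigma_2^3\to1$, $\max_ix_i/\sigma_2\to0$ and $q-1/\sigma_2\to\lambda_0\in\R$, with the limit given by the excursions of $B(t)+\lambda_0t-t^2/2$. Applying this to a constant multiple of $x$ gives \eqref{H2} with the sequence $\gamma$ defined before Theorem~\ref{thm:lp}; see \cite[Section 1.4]{ABD}.

\subsection{Notation}

For a vector $z$ and a set $A$, we write $z(A)=\sum_{i\in A}z_i$. Sums over $C$ run over components. We write $X_n=O_\Pp(a_n)$ if $\limsup_n\Pp(|X_n|>Ka_n)\to0$ as $K\to\infty$. An event holds with high probability if its probability tends to one. The notation $f\lesssim g$ means $f=O(g)$, and $f\asymp g$ means $f\lesssim g\lesssim f$.

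\section{Proofs of Theorems \ref{thm:main} and \ref{thm:univ}}

In this section we prove Theorem~\ref{thm:univ}, and then derive Theorem~\ref{thm:main} and Corollary~\ref{cor:AL} from two results whose proofs come later. Given marks $z\in\R^N$, define the following functions of the partition:
\[
S_j=\sum_Cx(C)^j,\qquad Z=\sum_Cz(C)^2,\qquad U=\sum_Cx(C)z(C),\qquad Q=\sum_Cx(C)z(C)^2 .
\]
We write $Z(s)$, and so on, for their values at time $s$. Since $\Delta_{AB}Z=2z(A)z(B)$,
\begin{equation}\label{eq:LZ}
\cL Z=U^2-\sum_Cx(C)^2z(C)^2,\qquad \Gamma Z\le2Q^2 .
\end{equation}

\subsection{Arbitrary weights}

\begin{proof}[Proof of Theorem~\ref{thm:univ}]
Fix a partition. The minimum defining $D$ is attained at $m=\sum_C|C|x(C)/S_2>0$. Take $z_i=1-mx_i$ with this value of $m$. At the fixed partition, $D=Z$ and $U=0$. At every other partition, $D\le Z$. Hence $\cL D\le\cL Z\le0$ at the fixed partition, by \eqref{eq:LZ}. The partition was arbitrary, so $D$ is a supermartingale. At time zero $m=b$, which gives the value of $D(0)$.

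If at some time $|A|\ge|B|+a$ and $x(A)\le x(B)$, then the minimising marks at that time satisfy $z(A)-z(B)\ge a$. So $D\ge a^2/2$ at that time. By the maximal inequality, this has probability at most $2D(0)/a^2\le 2N/a^2$.
\end{proof}

\subsection{$\ell^2$-convergence}

The slope $m$ in Theorem~\ref{thm:univ} is random. At criticality it can be replaced by its initial value, by the next proposition, which we prove in Section~\ref{sec:marks}.

\begin{prop}\label{prop:marks}
Assume \eqref{H1} and \eqref{H2}. Let $z=z^{(n)}\in\R^N$ be deterministic with $\sum_ix_iz_i=0$, and put $v=(\sum_ix_iz_i^2/\sigma_2)^{1/2}$. Then
\[
\sup_{s\le q}|Z(s)-Z(0)|=O_\Pp(v^2)\qquad\text{and}\qquad U(q)=O_\Pp(v).
\]
\end{prop}

We also need the following lemma, which is proved in Appendix~\ref{app}.

\begin{lemma}\label{lem:ties}
Under \eqref{AL}, almost surely $\gamma_1>\gamma_2>\dots>0$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
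Take $z_i=1-bx_i$. Then $\sum_ix_iz_i=0$,
\[
\sum_iz_i=\sum_iz_i^2=N-b\sigma_1,\qquad\text{and}\qquad v^2=\sigma_1^2\frac{\sigma_3}{\sigma_2^3}-b=O(\sigma_1^2).
\]
So (a) follows from Proposition~\ref{prop:marks}.

For (b), put $a(C)=(|C|-1)^+/b$ and $\delta_n^2=\sum_C(a(C)-x(C))^2$. There are at most $N$ components, so (a) gives
\[
b^2\delta_n^2=\sum_C(z(C)-1)^2\le Z(q)-2(N-b\sigma_1)+N=b\sigma_1+O_\Pp(\sigma_1^2).
\]
Therefore
\begin{equation}\label{eq:delta}
\delta_n^2\le\sigma_2+O_\Pp(\sigma_2^2)\to0\quad\text{in probability}.
\end{equation}
The $\ell^2$ distance between $(a(H_i))$ and $(x(H_i))$ equals $\delta_n$, as does the distance between $(a(L_i))$ and $(x(L_i))$. Sorting two sequences into decreasing order does not increase their distance, so $(a(L_i))$ is within $\delta_n$ of $(x(H_i))$. All four sequences are thus within $2\delta_n$ of $(x(H_i))$, and (b) follows from \eqref{H2}.

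For (c), note that $\sigma_2\le\sigma_1^2$, so $b\ge\sigma_2^{-1/2}\to\infty$. Replacing $a(C)$ by $|C|/b$ moves a sequence by $1/b$ in $\ell^\infty$ and by $\sqrt N/b$ in $\ell^2$. This proves the two convergence statements.

For the converse, we have $|L_1|=O_\Pp(b)$, and $|L_1|/a_n$ has a limit which is not almost surely zero. Hence $a_n=O(b)$. Fix $\veps>0$. By tightness in $\ell^2$, there is $k$ such that $\sum_{i>k}|L_i|^2\le\veps b^2$ with probability at least $1/2$, for all large $n$. On that event,
\[
N\le k|L_1|+\sum_{i>k}|L_i|^2\le k|L_1|+\veps b^2 .
\]
Since $|L_1|/b^2\to0$ in probability, $\limsup N/b^2\le\veps$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:AL}]
Fix $k$. By \eqref{H2}, \eqref{eq:delta} and Lemma~\ref{lem:ties}, with high probability $x(H_i)-x(H_{i+1})>2\delta_n$ for all $i\le k$. Then $|H_i|>|H_j|$ whenever $i\le k$ and $j>i$, so $L_i=H_i$ for all $i\le k$. The second assertion follows from Theorem~\ref{thm:main}(c), as $\gamma_1>0$.
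\end{proof}

\section{Studying the marks}\label{sec:marks}

Here we prove Proposition~\ref{prop:marks}. The quantities $S_2$, $U$ and $Q$ all grow at a rate close to $S_2$ times their current value. We remove this growth by dividing by
\[
h(s)=\sigma_2\exp\Big(\int_0^sS_2(u)\,du\Big).
\]
For any function $f$ of the partition, $f/h^j$ has drift $(\cL f-jS_2f)/h^j$, and its martingale part has predictable quadratic variation $\int\Gamma f/h^{2j}\,ds$. For fixed $n$, these processes are bounded on bounded time intervals. We will also use that $S_j\le S_3^{j/3}$ for $j\ge3$.

\begin{lemma}\label{lem:h}
Under \eqref{H1} and \eqref{H2}, each of $\sup_{s\ge0}S_3(s)/h(s)^3$, $h(q)$ and $\int_0^qh(s)^2\,ds$ is $O_\Pp(1)$.
\end{lemma}

\begin{proof}
We have $\Delta_{AB}S_2=2x(A)x(B)$ and $\Delta_{AB}S_3=3x(A)x(B)(x(A)+x(B))$. Thus
\[
\cL S_2=S_2^2-S_4,\qquad \Gamma S_2\le2S_3^2,\qquad \cL S_3\le3S_2S_3 .
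\]
So $S_3/h^3$ is a non-negative supermartingale, started from $\sigma_3/\sigma_2^3=O(1)$. This gives the first claim.

Fix $\veps>0$, and choose $K\ge1$ with $\Pp(\sup_sS_3/h^3\ge K^3)\le\veps$ for all $n$. Choose $\delta>0$ with $2K^4\delta^2+2K^3\delta^{3/2}\le\veps/2$, and take $n$ so large that $\sigma_2<\delta$. Put $\rho=S_2/h$, so that $\rho(0)=1$, and let
\[
\tau=\inf\{s:S_3\ge K^3h^3\ \text{ or }\ \rho\le1/2\ \text{ or }\ h\ge\delta\}.
\]
This stopping time is bounded, because $h(s)\ge\sigma_2e^{\sigma_2s}$. Before $\tau$ we have $h^2\le2hS_2=2h'$, so
\begin{equation}\label{eq:inth}
\int_0^\tau h^2\,ds\le2\delta .
\end{equation}
Before $\tau$, the drift $-S_4/h$ of $\rho$ has absolute value at most $K^4\delta h^2$, and $\Gamma S_2/h^2\le2K^6\delta^2h^2$. By \eqref{eq:inth},
\[
\E|\rho(\tau)-1|\le2K^4\delta^2+2K^3\delta^{3/2}\le\veps/2 .
\]
Hence, with probability at least $1-2\veps$, neither of the first two conditions holds at time $\tau$. In that case $h(\tau)=\delta$ and $S_2(\tau)>\delta/2$.

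A union bound over paths shows that distinct vertices $i,j$ are connected at time $s$ with probability at most $x_ix_j\sum_{k\ge1}s^k\sigma_2^{k-1}$. Therefore $\E S_2(s)\le(\sigma_2^{-1}-s)^{-1}$ for $0\le s<\sigma_2^{-1}$. Put $s_0=\sigma_2^{-1}-2/(\delta\veps)$, which is positive for large $n$. Then $\Pp(S_2(s_0)>\delta/2)\le\veps$. Since $S_2$ is non-decreasing, $\tau>s_0$ with probability at least $1-3\veps$. On that event $(q-\tau)^+$ is bounded by a constant, by \eqref{H1}. Finally,
\[
h(q)\le\delta\exp\big((q-\tau)^+S_2(q)\big),\qquad \int_0^qh^2\,ds\le2\delta+(q-\tau)^+h(q)^2,
\]
and $S_2(q)=O_\Pp(1)$ by \eqref{H2}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:marks}]
We may assume that $v>0$, since otherwise $z=0$. The increments of $U$ and $Q$ are
\begin{align*}
\Delta_{AB}U&=x(A)z(B)+x(B)z(A),\\
\Delta_{AB}Q&=x(A)z(B)^2+x(B)z(A)^2+2\big(x(A)+x(B)\big)z(A)z(B).
\end{align*}
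Summing over pairs gives $\Gamma U\le2S_3Q$ and
\[
\cL U=S_2U-\sum_Cx(C)^3z(C),\qquad \cL Q=S_2Q+2U\sum_Cx(C)^2z(C)-3\sum_Cx(C)^3z(C)^2 .
\]
By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:UQ}
\cL(U^2)-2S_2U^2\le2|U|\sqrt{S_5Q}+2S_3Q,\qquad \cL Q-S_2Q\le2|U|\sqrt{S_3Q}.
\end{equation}

Consider the non-negative process
\[
F=\frac{U^2}{h^2}+\frac Qh .
\]
Since $U(0)=0$, we have $F(0)=v^2$. Fix $\veps>0$, and for $K\ge1$ let
\[
\theta=q\wedge\inf\Big\{s:S_3\ge K^3h^3\ \text{ or }\ \int_0^sh^2\,du\ge K\Big\}.
\]
By Lemma~\ref{lem:h}, we can fix $K$ so that $\Pp(\theta<q)\le\veps$ for large $n$. Before $\theta$ we have $S_3\le K^3h^3$ and $S_5\le K^5h^5$. At all times, $2|U|\sqrt Q\le h^{3/2}F$ and $Q\le hF$. So by \eqref{eq:UQ}, the drift of $F$ before $\theta$ is at most
\[
\big(K^{5/2}+2K^3+K^{3/2}\big)h^2F\le4K^3h^2F .
\]
It follows that $F(s)\exp(-4K^3\int_0^sh^2\,du)$, stopped at $\theta$, is a supermartingale. With $M=e^{4K^4}/\veps$, the maximal inequality gives
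\begin{equation}\label{eq:F}
\Pp\Big(\sup_{s\le\theta}F(s)\ge Mv^2\Big)\le\veps .
\end{equation}
Since $U(q)^2\le h(q)^2F(q)$, this and Lemma~\ref{lem:h} show that $U(q)=O_\Pp(v)$.

Now let $\theta'=\theta\wedge\inf\{s:F\ge Mv^2\}$. Before $\theta'$, every component has weight at most $Kh$, so \eqref{eq:LZ} gives
\[
|\cL Z|\le U^2+KhQ\le KMv^2h^2,\qquad \Gamma Z\le2M^2v^4h^2 .
\]
We integrate these bounds and apply Doob's $L^2$ inequality to obtain
\[
\E\sup_{s\le\theta'}|Z(s)-Z(0)|\le\big(K^2+2\sqrt{2K}\big)Mv^2 .
\]
By \eqref{eq:F}, $\Pp(\theta'<q)\le2\veps$ for large $n$, which completes the proof.
\end{proof}

\section{Proofs of Theorems \ref{thm:lp} and \ref{thm:rank}}

Throughout this section we work in the third moment setting. For a non-empty set $A\subseteq[n]$, put
\[
e(A)=|A|-w(A),\qquad \zeta(A)=\frac{e(A)}{\sqrt{w(A)}},\qquad w^2(A)=\sum_{i\in A}w_i^2,
\]
and let $\zeta(\varnothing)=0$. We first record two consequences of Proposition~\ref{prop:marks}.

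\begin{lemma}\label{lem:apriori}
The estimate \eqref{eq:err} holds, and $\max_Cw^2(C)=O_\Pp(n^{2/3})$.
\end{lemma}

\begin{proof}
We use the normalisation of Section~\ref{sec:conn}. For $z_i=1-bx_i$, we have $v=O(n^{1/3})$ and $Z(0)=(1-\mu)n+o(n^{2/3})$. Also $e(C)=z(C)+b'x(C)$, where $b'=b-n^{2/3}=o(n^{1/3})$. Thus
\[
\sum_Ce(C)^2=Z(q)+2b'U(q)+(b')^2S_2(q)=(1-\mu)n+O_\Pp(n^{2/3}).
\]

Next take $z_i=x_i^2-(\sigma_3/\sigma_2)x_i$, which is also orthogonal to $x$. Then $Z(0)\le\sigma_4=O(\sigma_2^4)$. Since $\max_ix_i=O(\sigma_2)$, we also have $v^2=O(\sigma_2^4)$. Hence $\max_C|z(C)|=O_\Pp(\sigma_2^2)$. As $\sigma_3/\sigma_2=O(\sigma_2^2)$, it follows that $\max_C\sum_{i\in C}x_i^2=O_\Pp(n^{-2/3})$. Multiplying by $n^{4/3}$ gives the claim.
\end{proof}

For $T\ge1$, let $\cE_T$ be the event that $\sum_Ce(C)^2\le Tn$ and that $w(C)$ and $w^2(C)$ are at most $Tn^{2/3}$ for every component $C$. By Lemma~\ref{lem:apriori} and \eqref{H2},
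\begin{equation}\label{eq:ET}
\lim_{T\to\infty}\liminf_{n\to\infty}\Pp(\cE_T)=1 .
\end{equation}
Fix $T$, and call a set $A$ \emph{tame} if
\[
4\le w(A)\le Tn^{2/3},\qquad w^2(A)\le Tn^{2/3},\qquad |A|\le2w(A).
\]
On $\cE_T$, for large $n$, every component of weight at least $\sqrt{Tn}$ is tame.

Fix also an integer $d\ge1$, which may be taken as large as needed. Call $V\subseteq[n]$ \emph{admissible} if its complement is a union of at most $d$ tame sets. In particular, $[n]$ is admissible. Let $\cG_V$ be the subgraph induced on $V$, and let $\cT(V)$ be the set of its tame components. Implied constants may depend on $T$ and $d$, and all estimates are uniform over admissible $V$.

The event that given disjoint sets are components depends only on the pairs of vertices that meet those sets. Conditionally on that event, the graph induced on the remaining vertices therefore keeps its law. This lets us count tuples of components by choosing their members one after another.

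\subsection{Counting components}

Let $\pi_V(A)$ be the probability that $A$ is a component of $\cG_V$. The next lemma compares it with a probability involving only independent variables. It is proved in Appendix~\ref{app}.

\begin{lemma}\label{lem:conn}
Let $A\subseteq V$ be non-empty, and put $a=w(A)$ and $\beta=ra\sqrt{w^2(A)}$. Then
\[
e^{-\beta^2/24}\le\frac{ra^2\,\pi_V(A)}{\Pp(\cJ_V(a)=A)}\le e^{6\beta+\beta^2/2}.
\]
\end{lemma}

In order to sum over $A$, we must replace the time $a$ by one that does not depend on $A$. We have
\[
\log\Pp(\cJ_V(t)=A)=\sum_{i\in A}\log(e^{rw_it}-1)-rt\,w(V).
\]
Since $1\le y/(1-e^{-y})\le1+y$ for $y>0$, the derivative in $t$ differs from $|A|/t-rw(V)$ by at most $ra$. For tame $A$ and admissible $V$, we have $ra=O(n^{-1/3})$ and $rw(V)=1+O(n^{-1/3})$. Hence, for all $t>0$,
\begin{equation}\label{eq:shift}
\log\frac{\Pp(\cJ_V(a)=A)}{\Pp(\cJ_V(t)=A)}=|A|\log\frac at-(a-t)+O\big(n^{-1/3}|a-t|\big).
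\end{equation}
We will also use the following estimates. They follow from \eqref{third}, the definition of admissibility, and the bounds $y-y^2/2\le1-e^{-y}\le y$. For $t\le3Tn^{2/3}$,
\begin{equation}\label{eq:mom}
\begin{gathered}
\E|\cJ_V(t)|=t+O(tn^{-1/3}),\qquad \E\,w(\cJ_V(t))=t+O(tn^{-1/3}),\\
\operatorname{Var}|\cJ_V(t)|=O(t),\qquad \operatorname{Var}w(\cJ_V(t))\le\E\,w^2(\cJ_V(t))=O(t).
\end{gathered}
\end{equation}

Say that $A$ has \emph{level} $j$ if $j\le\sqrt{w(A)}<j+1$.

\begin{lemma}\label{lem:upper}
Uniformly over integers $j\ge2$,
\[
\E\sum_{C\in\cT(V)}\big(1+\zeta(C)^2\big)\I{C\text{ has level }j}\lesssim nj^{-4}.
\]
\end{lemma}

\begin{proof}
We may assume that $j^2\le Tn^{2/3}$. Let $A\subseteq V$ be tame, with level $j$ and weight $a$. Let $t=a+y$ with $|y|\le\sqrt a$, so that $|y|/a\le1/2$. Then
\[
|A|\log\frac at-(a-t)\le y\Big(1-\frac{|A|}a\Big)+\frac{|A|y^2}{a^2}\le y\Big(1-\frac{|A|}a\Big)+2 .
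\]
The right side is at most $2$ on one of the intervals $[-\sqrt a,0]$ and $[0,\sqrt a]$. The error term in \eqref{eq:shift} is $O(1)$, and so is $\beta$ in Lemma~\ref{lem:conn}. Moreover, $\zeta(A)^2\le2+2(|A|-t)^2/j^2$, and $t$ lies in $[j^2-j,(j+1)(j+2)]$. Averaging over $y$ in the chosen interval gives
\[
\big(1+\zeta(A)^2\big)\pi_V(A)\lesssim\frac n{j^5}\int_{j^2-j}^{(j+1)(j+2)}\Big(1+\frac{(|A|-t)^2}{j^2}\Big)\Pp(\cJ_V(t)=A)\,dt .
\]
Now sum over $A$. The range of integration has length $4j+2$, and on it $\E(|\cJ_V(t)|-t)^2\lesssim j^2$ by \eqref{eq:mom}.
\end{proof}

At the scale $k_n=n^{4/7}$ we need exact asymptotics. Define
\[
\Phi_t(A)=\Big(\frac{w(A)-t}{\sqrt t},\ \zeta(A)\Big),\qquad \Xi_t=\frac1{\sqrt t}\Big(w(\cJ_{[n]}(t))-t,\ |\cJ_{[n]}(t)|-w(\cJ_{[n]}(t))\Big).
\]
By \eqref{eq:mom}, the vectors $\Xi_t$ with $t\asymp k_n$ are bounded in $L^2$.

\begin{lemma}\label{lem:local}
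Let $f\ge0$ be continuous with compact support in $\R^2$, and put $\tilde f(s,\zeta)=f(s,\zeta)e^{s^2/2+s\zeta}$. Uniformly for $t/k_n$ in a compact subset of $(0,\infty)$,
\[
\E\sum_{C\in\cT(V)}f(\Phi_t(C))=\frac{\mu n}{t^2}\big(\E\tilde f(\Xi_t)+o(1)\big).
\]
\end{lemma}

\begin{proof}
Let $A\subseteq V$ be tame, with $\Phi_t(A)=(s,\zeta)$ in the support of $f$. Then $a=t+s\sqrt t$ and $|A|=t+(s+\zeta)\sqrt t+O(1)$. By Taylor expansion, the right side of \eqref{eq:shift} equals $s^2/2+s\zeta+o(1)$. In Lemma~\ref{lem:conn} we have $\beta=O(n^{-1+4/7+1/3})=o(1)$. Summing over $A$, the expectation in the statement equals
\[
(1+o(1))\frac{\mu n}{t^2}\,\E\Big[\tilde f\big(\Phi_t(\cJ_V(t))\big)\I{\cJ_V(t)\text{ is tame}}\Big].
\]
By \eqref{eq:mom}, $\cJ_V(t)$ is tame with high probability. By the same estimates, the size and the weight of $\cJ_{[n]}(t)\setminus\cJ_V(t)$ have mean $O(tn^{-1/3})=o(\sqrt t)$. So $\Phi_t(\cJ_V(t))-\Xi_t\to0$ in probability, uniformly in $t$ and $V$. The result follows, as $\tilde f$ is bounded and uniformly continuous.
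\end{proof}

Since these estimates are uniform in $V$, they also give concentration.

\begin{lemma}\label{lem:conc}
Let $\phi_n$ be uniformly bounded non-negative functions on the tame sets. Suppose that $\E\sum_{C\in\cT(V)}\phi_n(C)=(1+o(1))m_n$ uniformly over admissible $V$, where $m_n\to\infty$. Then $m_n^{-1}\sum_{C\in\cT([n])}\phi_n(C)\to1$ in probability.
\end{lemma}

\begin{proof}
In the second moment of the sum, the diagonal terms contribute $O(m_n)$. Choosing two distinct components one after the other, the remaining terms contribute $(1+o(1))m_n^2$. Now apply Chebyshev's inequality.
\end{proof}

\subsection{$\ell^p$-convergence}

\begin{proof}[Proof of Theorem~\ref{thm:lp}]
We proved \eqref{eq:err} in Lemma~\ref{lem:apriori}. Convergence for $p\ge2$ follows from Theorem~\ref{thm:main}(c) and Section~\ref{sec:conn}. Let $3/2<p'<p<2$. We claim that
\begin{equation}\label{eq:lp}
\sum_C\max(|C|,w(C))^{p'}=O_\Pp(n^{2p'/3}).
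\end{equation}
By Lemma~\ref{lem:upper}, the tame components have expected contribution
\[
O\Big(n\sum_{j\le\sqrt Tn^{1/3}}j^{2p'-4}\Big)=O(n^{2p'/3}).
\]
On $\cE_T$, any other component satisfies either $|C|>2w(C)$, in which case $\max(|C|,w(C))\le2e(C)$, or $\max(|C|,w(C))<8$. Since $|C|\ge1$ and $p'<2$, these components contribute at most $4Tn+64n$. With \eqref{eq:ET}, this proves \eqref{eq:lp}.

If $(a_i)$ is any of the four rescaled sequences, then
\[
\sum_{i>k}a_i^p\le\Big(\sum_{i>k}a_i^2\Big)^{(p-p')/2}\sum_ia_i^{p'} .
\]
So tightness in $\ell^2$ and \eqref{eq:lp} give tightness in $\ell^p$, and the $\ell^2$-convergence identifies the limit.

Finally, if $1\le p\le3/2$ and $k$ is fixed, then
\[
\sum_{i>k}\big(n^{-2/3}|L_i|\big)^p\ge\frac1n\sum_{i>k}|L_i|\ge1-\frac{k|L_1|}n\to1
\]
in probability. This rules out tightness in $\ell^p$.
\end{proof}

\subsection{The first disagreement}

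An \emph{inversion} is a pair of components that appear in opposite orders in the two rankings. Whether two components form an inversion depends only on their vertex sets. For $u>0$, let $K_n(u)$ be the number of components of weight at least $uk_n$, and let $\cI_n(u)$ be the event that one of them belongs to an inversion. No $H_i$ with $i<R_n$ belongs to an inversion, whereas $\{H_{R_n},L_{R_n}\}$ is an inversion if $R_n<\infty$. Therefore
\begin{equation}\label{eq:RK}
\{R_n\le K_n(u)\}=\cI_n(u).
\end{equation}
An inversion $\{A,B\}$ satisfies $(|A|-|B|)(w(A)-w(B))\le0$. It follows that
\begin{equation}\label{eq:close}
|w(A)-w(B)|\le|e(A)|+|e(B)|,\qquad \big|\sqrt{w(A)}-\sqrt{w(B)}\big|\le\zeta^*,
\end{equation}
where $\zeta^*=\max(|\zeta(A)|,|\zeta(B)|)$.

\begin{lemma}\label{lem:inv}
There is a constant $c_T$ such that the following holds for all $u>0$ and $M\ge0$, once $n$ is large. The probability that $\cE_T$ occurs and that some inversion with $\zeta^*\ge M$ has a member of weight at least $uk_n$ is at most $c_Tu^{-7/2}/(1+M)$.
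\end{lemma}

\begin{proof}
By \eqref{eq:close}, on $\cE_T$ both members of such an inversion have weight at least $uk_n-2\sqrt{Tn}\ge uk_n/2$. So both are tame, and their levels $j\le j'$ are at least $j_0=\lfloor\sqrt{uk_n/2}\rfloor$. Also $j'-j\le1+\zeta^*$, so
\[
(1+M+j'-j)^2\le(2+2\zeta^*)^2\le8\big(1+\zeta(A)^2\big)\big(1+\zeta(B)^2\big).
\]
We apply Lemma~\ref{lem:upper} to $A$, and then to $B$ with $V=[n]\setminus A$. The expected number of such pairs of tame components is at most a constant times
\[
\sum_{j\ge j_0}\sum_{j'\ge j}\frac{n^2j^{-8}}{(1+M+j'-j)^2}\lesssim\frac{n^2j_0^{-7}}{1+M}\lesssim\frac{u^{-7/2}}{1+M}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rank}(a)]
Fix $\veps>0$. By \eqref{eq:ET} and Lemma~\ref{lem:inv} with $M=0$, we can choose $T$, and then $u$, so that $\limsup_n\Pp(\cI_n(u))\le\veps$. By \eqref{eq:RK}, it suffices to find $c>0$ such that $K_n(u)\ge cn^{1/7}$ with high probability.

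Choose a square which contains $\Xi_t$ with probability at least $1/2$, for all $t\in[2uk_n,3uk_n]$ and all large $n$. Let $f:\R^2\to[0,1]$ be continuous, compactly supported, and equal to $1$ on that square. Then $\E\tilde f(\Xi_t)$ is bounded away from zero. Put
\[
\phi_n(A)=\int_{2uk_n}^{3uk_n}f(\Phi_t(A))\,\frac{dt}{\sqrt t}.
\]
The integrand vanishes unless $|t-w(A)|\lesssim\sqrt{k_n}$. So $\phi_n$ is uniformly bounded and, for large $n$, vanishes unless $w(A)\ge uk_n$. By Lemma~\ref{lem:local}, the hypothesis of Lemma~\ref{lem:conc} holds with
\[
m_n=\mu n\int_{2uk_n}^{3uk_n}t^{-5/2}\,\E\tilde f(\Xi_t)\,dt\asymp n^{1/7}.
\]
Since $\sum_{C\in\cT([n])}\phi_n(C)\lesssim K_n(u)$, the result follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rank}(b)]
Let $\xi,\xi'$ be independent centred normal variables of variance $\eta^2$. Let $\nu$ be the product of Lebesgue measure and the law of $\xi$. The proof has four steps.

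\smallskip
\emph{Step 1: the local intensity.} Let $t=t_n\asymp k_n$. The size and the weight of $\cJ_{[n]}(t)$ are sums of independent variables, and both have mean $t+o(\sqrt t)$. Since $\max_irw_it\to0$, their variances are asymptotic to $t$ and $t\mu'/\mu$, and their covariance is asymptotic to $t$. Condition \eqref{Lind} gives Lindeberg's condition. Hence $\Xi_t\to(G_1-G_2,G_2)$ in distribution, where $G_1,G_2$ are independent centred normal variables with variances $1$ and $\mu'/\mu-1$. For $f$ as in Lemma~\ref{lem:local}, it follows that
\[
\E\tilde f(\Xi_t)\to\E\Big[f(G_1-G_2,G_2)e^{(G_1^2-G_2^2)/2}\Big]=\frac1{\sqrt{2\pi}}\int_\R\E\big[f(s,G_2)e^{-G_2^2/2}\big]\,ds=\frac\alpha\mu\int f\,d\nu .
\]
Thus, along every sequence of times $t\asymp k_n$ and admissible sets $V$,
\begin{equation}\label{eq:vague}
\frac{t^2}{\alpha n}\,\E\sum_{C\in\cT(V)}\delta_{\Phi_t(C)}\to\nu\quad\text{vaguely on }\R^2 .
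\end{equation}

Fix $0<u<M$, and let $\cT_M(V)$ be the set of $C\in\cT(V)$ with $|\zeta(C)|\le M$. Cover $[uk_n,Mk_n]$ by consecutive intervals of the form $[t,t+\sqrt t)$, and apply \eqref{eq:vague} on each of them. The resulting Riemann sums show that, for every continuous function $g$ on $[u,M]\times[-M,M]$,
\begin{equation}\label{eq:global}
n^{-1/7}\,\E\sum_{\substack{C\in\cT_M(V)\\ u\le w(C)/k_n\le M}}g\Big(\frac{w(C)}{k_n},\zeta(C)\Big)\to\alpha\int_u^Ma^{-5/2}\,\E\big[g(a,\xi)\I{|\xi|\le M}\big]\,da .
\end{equation}

\smallskip
\emph{Step 2: the number of components.} Take $g=1$ in \eqref{eq:global}. By Lemma~\ref{lem:conc}, the corresponding count is concentrated around its mean. On $\cE_T$, all components counted by $K_n(u)$ are tame. By Lemma~\ref{lem:upper}, the tame ones omitted from \eqref{eq:global} have expected number $O(n^{1/7}(u^{-3/2}M^{-2}+M^{-3/2}))$, with a constant that does not depend on $M$. We let $n$, then $M$, and then $T$ tend to infinity, and obtain
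\begin{equation}\label{eq:K}
n^{-1/7}K_n(u)\to\tfrac23\alpha u^{-3/2}\quad\text{in probability}.
\end{equation}

\smallskip
\emph{Step 3: a Poisson limit for the inversions.} Let $X(V)$ be the number of inversions within $\cT_M(V)$ whose earlier member in the ranking by weight has weight in $[uk_n,Mk_n]$.

Condition on this member being $A$, and put $t=w(A)$ and $\zeta_0=\zeta(A)$. Let $B\in\cT_M(V\setminus A)$ have $\Phi_t(B)=(s,\zeta)$. It completes such an inversion if $s<0$ and $|B|>|A|$, and only if $s\le0$ and $|B|\ge|A|$. The latter conditions force $-2M\le s\le0$. In that range,
\[
\frac{|B|-|A|}{\sqrt t}=s+\zeta-\zeta_0+o(1).
\]
The region $\{(s,\zeta):|\zeta|\le M,\ \zeta_0-\zeta\le s\le0\}$ is bounded, its boundary is $\nu$-null, and its $\nu$-measure is
\[
\omega(\zeta_0)=\E\big[(\xi'-\zeta_0)^+\I{|\xi'|\le M}\big].
\]
By \eqref{eq:vague}, the conditional expected number of choices of $B$ is $\alpha nt^{-2}(\omega(\zeta_0)+o(1))$. This is uniform in $A$ and $V$, as one sees by passing to subsequences along which $\zeta_0$ converges. Since $nk_n^{-2}=n^{-1/7}$, we may sum over $A$ using \eqref{eq:global} with $g(a,\zeta)=\alpha a^{-2}\omega(\zeta)$. This gives
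\begin{equation}\label{eq:EX}
\E X(V)\to\Lambda_M:=\alpha^2\,\E\big[(\xi'-\xi)^+\I{|\xi|,|\xi'|\le M}\big]\int_u^Ma^{-9/2}\,da,
\end{equation}
uniformly over admissible $V$, for each fixed $d$.

The $l$th factorial moment of $X=X([n])$ counts ordered $l$-tuples of distinct inversions. Choosing the inversions one after another and using \eqref{eq:EX}, we find that the tuples involving $2l$ distinct components contribute $\Lambda_M^l+o(1)$.

Any other tuple defines a graph whose vertices are the components involved and whose edges are the inversions. There are finitely many possible shapes for this graph. Each connected piece has at least two vertices, and some piece has at least three. We choose the components of each piece in turn along a spanning tree, and apply Lemma~\ref{lem:upper} at every choice. All the levels involved are of order $n^{2/7}$. So the first component of a piece contributes a factor $O(n^{2/7}\cdot n^{1-8/7})=O(n^{1/7})$. By \eqref{eq:close}, every later one is confined to $O(1)$ levels, and contributes a factor $O(n^{-1/7})$. A piece with $m$ vertices therefore contributes $O(n^{(2-m)/7})$, and these tuples contribute $o(1)$ in total.

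All factorial moments of $X$ thus converge to those of a Poisson variable with mean $\Lambda_M$. In particular, $\Pp(X=0)\to e^{-\Lambda_M}$.

\smallskip
\emph{Step 4: conclusion.} If $X>0$, then $\cI_n(u)$ occurs. Suppose instead that $\cI_n(u)\cap\cE_T$ occurs and $X=0$. Then an inversion witnessing $\cI_n(u)$ either has $\zeta^*>M$ or has a member of weight greater than $Mk_n$. By Lemma~\ref{lem:inv}, for large $n$,
\[
\Pp(\cI_n(u),X=0)\le\Pp(\cE_T^c)+c_T\big(u^{-7/2}M^{-1}+M^{-7/2}\big).
\]
Again let $n$, then $M$, and then $T$ tend to infinity. Since $\E(\xi'-\xi)^+=\eta/\sqrt\pi$, we deduce from \eqref{eq:RK} that
\[
\Pp(R_n>K_n(u))\to\exp\Big(-\frac{2\alpha^2\eta}{7\sqrt\pi}\,u^{-7/2}\Big).
\]
When $y=\frac23\alpha u^{-3/2}$, the limit equals $\exp(-\chi y^{7/3})$. For $u'<u<u''$, \eqref{eq:K} shows that $K_n(u'')<yn^{1/7}<K_n(u')$ with high probability. Letting $u'$ and $u''$ tend to $u$ completes the proof.
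\end{proof}

\appendix

\section{Technical results}\label{app}

\begin{proof}[Proof of Lemma~\ref{lem:ties}]
We use three known facts.
\begin{enumerate}
\item For non-negative $g\in\ell^2$, the ranked component weights of the infinite graph $\cG(g,1)$ lie in $\ell^2$ almost surely, and their law depends continuously on $g$. This is the Feller property \cite[Proposition 5]{Al97}.
\item At each fixed $t>0$, the process \eqref{eq:W} is almost surely strictly above its running infimum \cite[Proposition 14]{AL98}. Hence $\sum_i\gamma_i=\infty$ almost surely, by Fubini's theorem.
\item An almost surely convergent sum of independent discrete variables $Y_l$ has an atomless law if $\prod_l\max_y\Pp(Y_l=y)=0$. This is a theorem of L\'evy \cite{Le31}.
\end{enumerate}
By (2), all the $\gamma_i$ are positive. Apply \eqref{H2} at $\lambda-1$ and at $\lambda$. By the Markov property and (1), $\gamma(\lambda)$ has the law of the ranked component weights of $\cG(g,1)$, where $g$ is distributed as $\gamma(\lambda-1)$.

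Fix a vertex $i$. Condition on $g$ and on the graph with $i$ deleted, and let $d_1,d_2,\dots$ be the component weights of that graph. Then $d_l\to0$ by (1), and $\sum_ld_l=\infty$ by (2). The component of $i$ has weight $g_i+\sum_ld_lB_l$, where the $B_l$ are independent Bernoulli variables with means $1-e^{-g_id_l}$. These means tend to zero and are not summable, so the conditional law of this weight is atomless by (3). Every other component has its weight in the countable set $\{d_l:l\ge1\}$. So almost surely no other component has the same weight as that of $i$. A union over $i$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:conn}]
Let $k=|A|$. All sums and products below are over $A$. For $t=(t_i)\in[0,a)^A$ and $s\in[0,a]$, put
\[
f_t(s)=\sum_iw_i\I{t_i\le s}-s .
\]
For $j\in A$, let $D_j$ be the set of $t$ such that $t_j=0$ and $f_t>0$ on $[0,a)$. We equip it with Lebesgue measure in the other $k-1$ coordinates.

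We apply the queue of Section~\ref{sec:constr} to $A$ alone. Let $j$ be the first customer. Up to a null event, there is a single busy period exactly when $(J_i-J_j)_{i\in A}\in D_j$. Integrating out $J_j$ gives
\[
\Pp(\cG_A\text{ is connected})=\frac{r^k\prod_iw_i}{ra}\sum_j\int_{D_j}e^{-r\sum_iw_it_i}\,dt .
\]
Note that $\sum_iw_it_i=a^2/2-\int_0^af_t(s)\,ds$.

Let $Y=(Y_i)$ be uniform on $[0,a)^A$. For each $j$, the differences $Y_i-Y_j\bmod a$, $i\ne j$, are independent and uniform. Almost surely, the vector $(Y_i-Y_j\bmod a)_{i\in A}$ lies in $D_j$ for exactly one $j$, namely the one that minimises $f_Y(Y_j-)$. For this $j$, the corresponding function $f_t$ is a cyclic shift of $f_Y-\inf f_Y$. Writing $\mathcal A=\int_0^a(f_Y(s)-\inf f_Y)\,ds$, we obtain
\begin{equation}\label{eq:pi}
\pi_V(A)=e^{-ra(w(V)-a)}\,r^{k-1}a^{k-2}\Big(\prod_iw_i\Big)e^{-ra^2/2}\,\E e^{r\mathcal A}.
\end{equation}
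The first factor is the probability that no edge joins $A$ to $V\setminus A$.

We have $0\le\mathcal A\le2a\|f_Y\|_\infty$. The process $f_Y(s)/(1-s/a)$ is a centred martingale, with variance $w^2(A)$ at $s=a/2$. Doob's inequality on $[0,a/2]$ and time reversal give $\E\|f_Y\|_\infty^2\le8w^2(A)$. Changing $Y_i$ changes $\|f_Y\|_\infty$ by at most $w_i$. So the exponential moment form of the bounded differences inequality \cite{McD89} gives
\[
\E e^{y\|f_Y\|_\infty}\le\exp\big(3y\sqrt{w^2(A)}+y^2w^2(A)/8\big),\qquad y\ge0 .
\]
Taking $y=2ra$, we find that
\begin{equation}\label{eq:area}
1\le\E e^{r\mathcal A}\le e^{6\beta+\beta^2/2}.
\end{equation}

On the other hand, with $y_i=rw_ia$,
\[
\Pp(\cJ_V(a)=A)=e^{-ra(w(V)-a)}(ra)^k\Big(\prod_iw_i\Big)e^{-ra^2/2}\prod_i\frac{\sinh(y_i/2)}{y_i/2}.
\]
The last product lies between $1$ and $\exp(\sum_iy_i^2/24)=e^{\beta^2/24}$. Comparing this with \eqref{eq:pi} and using \eqref{eq:area} proves the lemma.
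\end{proof}

\end{document}
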